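\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Ising models on Erd\H{o}s-R\'enyi graphs: a short proof]{Fluctuations of the magnetization for Ising models on Erd\H{o}s-R\'enyi random graphs -- a short proof for high and critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kabluchko, L\"owe and Schubert determined the quenched fluctuations of the magnetization for the Ising model on the directed Erd\H{o}s-R\'enyi graph $G(N,p)$ with $Np\to\infty$. They are Gaussian for $\beta<1$, while for $\beta=1$ there are three regimes, depending on the limit of $p^4N^3$. We give one short, self-contained proof of all four statements. After a Gaussian smoothing, the magnetization has the same density as in a Curie-Weiss model at an explicit effective temperature, up to a random factor of mean one. The variance of this factor is controlled by a sum of independent signs, and dominated convergence completes the argument.
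\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Description of the model}
This note is concerned with the dilute Curie-Weiss model of Bovier and Gayrard \cite{BG}. Let $p=p(N)\in(0,1]$ and let $\eps_{i,j}$, $1\le i,j\le N$, be independent Bernoulli variables with mean $p$. They mark the edges of a directed Erd\H{o}s-R\'enyi graph, loops included. The symbols $\P$ and $\E$ refer to this graph. For $\sigma\in\{-1,+1\}^N$ and an inverse temperature $\beta>0$, the Hamiltonian and the (random) Gibbs measure are
\[
H(\sigma):=-\frac1{2Np}\sum_{i,j=1}^N\eps_{i,j}\sigma_i\sigma_j,
\qquad
\mu_\beta(\sigma):=\frac{\eee^{-\beta H(\sigma)}}{\sum_\tau \eee^{-\beta H(\tau)}}.
\]
We denote the total magnetization and the overlap by
\[
|\sigma|:=\sum_{i=1}^N\sigma_i,\qquad |\sigma\tau|:=\sum_{i=1}^N\sigma_i\tau_i .
\]
Despite the notation, both may be negative.

For $p=1$ this is the Curie-Weiss model. There, $|\sigma|/\sqrt N$ is asymptotically normal if $\beta<1$, and $|\sigma|/N^{3/4}$ has a limiting density proportional to $\eee^{-x^4/12}$ if $\beta=1$; see \cite{EN}. The Curie-Weiss law of large numbers persists as long as $Np\to\infty$ \cite{BG}. Kabluchko, L\"owe and Schubert proved a quenched Central Limit Theorem for $\beta<1$ and $p^3N^2\to\infty$ in \cite{KLS19}. In \cite{KLS20} they settled the whole range $\beta\le1$, $Np\to\infty$.

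Several related results have appeared since. Deb and Mukherjee \cite{DM} treat approximately regular graphs whose degrees grow at least like a certain power of $N$. Bhowal, Chatterjee and Mukherjee \cite{BCM} treat inhomogeneous graphs at high temperature with edge density at least of order $N^{-2/3}$. Bach \cite{Bach} carries limit laws of more general observables over from the Curie-Weiss model to the dilute one. Prodromidis and Sly \cite{PS} analyze the critical model at bounded average degree, where the limit law is itself random. The annealed model, which behaves differently at $\beta=1$, is studied by Apostel, D\"oring and Schubert \cite{ADS} and by Eichelsbacher \cite{Eich}. To our knowledge, the original argument is the only one so far that gives the results of \cite{KLS20} in full. Our aim is to replace it by a much shorter one.

\subsection{Main results}
For $s>0$ let
\[
L_N(s):=\sum_{\sigma\in\{-1,+1\}^N}\mu_\beta(\sigma)\,\delta_{|\sigma|/s}
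\]
be the quenched law of $|\sigma|/s$. Random probability measures $\Lambda_N$ on $\R$ \emph{converge in probability} to $\Lambda$ if $\P[d_L(\Lambda_N,\Lambda)>\eps]\to0$ for all $\eps>0$. Here $d_L$ is the L\'evy metric, which metrizes weak convergence. We write $\mathfrak N_{0,v}$ for the centered normal law of variance $v$, with $\mathfrak N_{0,0}=\delta_0$. The following are Theorems 1.1 and 1.2 of \cite{KLS20}.

\begin{theorem}\label{theo:high}
If $0<\beta<1$ and $Np\to\infty$, then $L_N(\sqrt N)$ converges in probability to $\mathfrak N_{0,1/(1-\beta)}$.
\end{theorem}

\begin{theorem}\label{theo:crit}
Let $\beta=1$ and $Np\to\infty$.
\begin{enumerate}
\item If $p^4N^3\to\infty$, then $L_N(N^{3/4})$ converges in probability to the law with density proportional to $\eee^{-x^4/12}$.
\item If $p^4N^3\to1/c^2$ with $c\in(0,\infty)$, then $L_N(N^{3/4})$ converges in probability to the law with density proportional to $\eee^{-cx^2/24-x^4/12}$.
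\item If $p^4N^3\to0$, then $L_N(N^{3/2}p)$ converges in probability to $\mathfrak N_{0,12}$.
\end{enumerate}
\end{theorem}

The proof in \cite{KLS20} computes two moments of a reweighted partition function. Most of the work goes into atypical values of the triple $(|\sigma|,|\tau|,|\sigma\tau|)$, which are estimated regime by regime through local limit bounds and Stirling's formula. We also use a second moment, but only at a fixed value of an auxiliary Gaussian field. The overlap is then a sum of independent signs. Large values of the field are handled by the first moment, which is known exactly. Hence no configurations have to be counted or split into classes, and the four regimes differ only in the limits of three deterministic sequences.

The ingredients have well-known sources. Removing one factor $\cosh(\beta/(2Np))$ per edge is the key idea of \cite{KLS20}, and the resulting product form is familiar from spin glasses \cite{ALR}. Exact reductions of an averaged weight to a Curie-Weiss weight appear in \cite{KLS20,ADS,Eich}. The Gaussian smoothing is the Hubbard-Stratonovich transformation as used by Ellis and Newman \cite{EN}; see \cite{Chen} for a Curie-Weiss interaction in the presence of disorder. Bounding a second moment by an exponential moment of the squared overlap, and linearizing the square with a Gaussian variable, is standard for the Sherrington-Kirkpatrick model \cite{Tal}. Closest in structure is \cite{PS}, where a second moment at fixed \emph{magnetization} is combined with a first moment bound on the tails. What we add is the observation that fixing the \emph{field} instead makes the whole argument elementary. None of the cited results is used below.

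\section{Technical preparation}
From now on $0<\beta\le1$ is fixed and $Np\to\infty$. Suppressing the dependence on $N$, we put
\[
\gamma:=\frac{\beta}{2Np},\qquad t:=\tanh\gamma,\qquad a:=pt,\qquad b:=2N\artanh a .
\]
The number $b$ will serve as an effective inverse temperature. Since $\artanh$ is convex on $[0,1)$ and vanishes at $0$, we have $a\le\artanh(pt)\le p\gamma$. Thus
\begin{equation}\label{eq:bounds}
0<b\le\beta\le1,\qquad 0<a\le\frac1{2N}.
\end{equation}
Moreover, $\artanh a=a+\mathcal O(a^3)$ and $t=\gamma-\gamma^3/3+\mathcal O(\gamma^5)$ give
\begin{equation}\label{eq:b}
b=\beta-\frac{\beta^3}{12(Np)^2}+\mathcal O\left(\frac1{(Np)^4}+\frac1{N^2}\right).
\end{equation}

We collect the disorder in the quantities
\[
\eta_{i,j}:=\frac{t(\eps_{i,j}-p)}{1-a^2},\qquad
D(\sigma):=\prod_{i,j=1}^N\bigl(1+\eta_{i,j}(\sigma_i\sigma_j-a)\bigr).
\]
The $\eta_{i,j}$ are independent and centered. By \eqref{eq:bounds}, their variance satisfies
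\begin{equation}\label{eq:kappa}
\kappa:=\frac{p(1-p)t^2}{(1-a^2)^2}\le\frac{2a^2}{p}\le\frac1{2N^2p},
\qquad\text{so that } N\kappa\to0 .
\end{equation}

\begin{lemma}\label{lem:fact}
All factors of $D(\sigma)$ are positive, and
\begin{equation}\label{eq:fact}
\mu_\beta(\sigma)\propto \eee^{\frac b{2N}|\sigma|^2}D(\sigma),
\end{equation}
where the constant of proportionality does not depend on $\sigma$. Furthermore,
\begin{equation}\label{eq:moments}
\E D(\sigma)=1,\qquad \E[D(\sigma)D(\tau)]\le\eee^{\kappa(|\sigma\tau|^2+1)} .
\end{equation}
\end{lemma}

\begin{proof}
For $x=\pm1$ we have $(1+ax)(x-a)=(1-a^2)x$, and therefore
\[
\frac{\eee^{\gamma\eps_{i,j}x}}{(\cosh\gamma)^{\eps_{i,j}}}
=1+t\eps_{i,j}x=(1+ax)\bigl(1+\eta_{i,j}(x-a)\bigr).
\]
Since $1+ax=\sqrt{1-a^2}\,\eee^{bx/(2N)}$, the last factor is positive. Taking $x=\sigma_i\sigma_j$ and multiplying over $i,j$ gives \eqref{eq:fact}. By independence, $\E D(\sigma)=1$ and
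\[
\E[D(\sigma)D(\tau)]=\prod_{i,j=1}^N\bigl(1+\kappa(\sigma_i\sigma_j-a)(\tau_i\tau_j-a)\bigr).
\]
The factors here are expectations of positive variables, so we may apply $1+y\le\eee^y$ to each of them. It remains to note that
\[
\sum_{i,j=1}^N(\sigma_i\sigma_j-a)(\tau_i\tau_j-a)
=|\sigma\tau|^2-a|\sigma|^2-a|\tau|^2+a^2N^2\le|\sigma\tau|^2+1. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theo:high}}
The lemma and the proposition of this section hold for $\beta=1$ as well. We first average $D$ over independent spins in an external field $h\in\R$:
\[
Q_h(\sigma):=\frac{\eee^{h|\sigma|}}{(2\cosh h)^N},\qquad
W_N(h):=\sum_{\sigma\in\{-1,+1\}^N}Q_h(\sigma)D(\sigma).
\]
By Lemma \ref{lem:fact}, $W_N(h)>0$ and $\E W_N(h)=1$. In particular,
\begin{equation}\label{eq:two}
\E|W_N(h)-1|\le2\qquad\text{for all }h\in\R .
\end{equation}

\begin{lemma}\label{lem:W}
If $h=h(N)=\mathcal O(N^{-1/4})$, then $\E(W_N(h)-1)^2\to0$.
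\end{lemma}

\begin{proof}
Under $Q_h\otimes Q_h$, the products $\sigma_i\tau_i$ are independent signs with mean $\tanh^2h\le h^2$. Hence, for $u\in\R$,
\[
\sum_{\sigma,\tau}Q_h(\sigma)Q_h(\tau)\eee^{u|\sigma\tau|}
=(\cosh u)^N(1+\tanh^2h\,\tanh u)^N\le\eee^{Nu^2/2+Nh^2|u|}.
\]
Let $\xi$ be standard normal, so that $\eee^{\kappa y^2}=\E_\xi\eee^{\sqrt{2\kappa}\,\xi y}$ for real $y$. Combining \eqref{eq:moments} with the above bound for $u=\sqrt{2\kappa}\,\xi$, we obtain
\[
1\le\E W_N(h)^2\le\eee^{\kappa}\,\E_\xi\exp\left(N\kappa\,\xi^2+\sqrt Nh^2\sqrt{2N\kappa}\,|\xi|\right).
\]
Now $\sqrt Nh^2$ is bounded and $N\kappa\to0$ by \eqref{eq:kappa}. So the right-hand side tends to $1$ by dominated convergence, with majorant $\exp(\xi^2/4+|\xi|)$ for large $N$. As $\E W_N(h)=1$, the claim follows.
\end{proof}

Both theorems are special cases of the next statement.

\begin{proposition}\label{prop:main}
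Let $s=s(N)>0$ be such that
\[
\frac{b(1-b)s^2}{N}\to A,\qquad \frac{b^4s^4}{N^3}\to B,\qquad v_N:=\frac N{bs^2}\to v,
\]
where $A,B,v\in[0,\infty)$ and $A+B>0$. Put $V(x):=Ax^2/2+Bx^4/12$. Suppose that $\Lambda$ is a probability measure for which $\Lambda*\mathfrak N_{0,v}$ has the density $q:=\eee^{-V}/\int\eee^{-V}$. Then $L_N(s)$ converges in probability to $\Lambda$.
\end{proposition}

\begin{proof}
Let $q_N$ be the density of $L_N(s)*\mathfrak N_{0,v_N}$, and for $x\in\R$ write $h=h_N(x):=bsx/N$. By \eqref{eq:fact}, as a function of $x$,
\begin{align*}
q_N(x)&\propto\sum_\sigma D(\sigma)\exp\left(\frac b{2N}|\sigma|^2-\frac b{2N}(sx-|\sigma|)^2\right)\\
&=\eee^{-Nh^2/(2b)}\sum_\sigma D(\sigma)\eee^{h|\sigma|}
=2^N\,W_N(h)\,\eee^{-V_N(x)},
\end{align*}
where
\[
V_N(x):=N\left(\frac{h^2}{2b}-\log\cosh h\right).
\]

For fixed $x$ we have $Nh^4\to Bx^4$, so $h=\mathcal O(N^{-1/4})$. Lemma \ref{lem:W} therefore gives $\E|W_N(h)-1|\to0$, and $\log\cosh h=h^2/2-h^4/12+\mathcal O(h^6)$ gives
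\[
V_N(x)=\frac{b(1-b)s^2}{2N}x^2+\frac{Nh^4}{12}+\mathcal O(Nh^6)\to V(x).
\]
Since $(\log\cosh)''\le1\le1/b$, the function $V_N$ is convex. It is also even and vanishes at $0$. Hence $V_N\ge0$, and $V_N(x)\ge|x|V_N(1)$ for $|x|\ge1$. With $\delta:=V(1)/2>0$, it follows that $\eee^{-V_N(x)}\le\eee^{\delta(1-|x|)}$ for all $x$ once $N$ is large. Using \eqref{eq:two} and dominated convergence, we conclude that
\begin{multline*}
\E\int_\R\bigl|W_N(h_N(x))\eee^{-V_N(x)}-\eee^{-V(x)}\bigr|\,\dd x\\
\le\int_\R\Bigl(\eee^{-V_N(x)}\,\E|W_N(h_N(x))-1|+\bigl|\eee^{-V_N(x)}-\eee^{-V(x)}\bigr|\Bigr)\dd x\to0 .
\end{multline*}
In particular, the normalizing integrals converge in probability to $\int\eee^{-V}>0$. Thus $\|q_N-q\|_{L^1}\to0$ in probability.

It remains to undo the smoothing. Realize the graphs for all $N$ on one probability space. Every subsequence contains a further one along which $\|q_N-q\|_{L^1}\to0$ almost surely. On this event the characteristic functions satisfy, for all $u\in\R$,
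\[
\widehat{L_N(s)}(u)=\eee^{v_Nu^2/2}\,\widehat{q}_N(u)\to\eee^{vu^2/2}\,\widehat q(u)=\widehat\Lambda(u).
\]
By L\'evy's continuity theorem, $d_L(L_N(s),\Lambda)\to0$ almost surely along the further subsequence. This proves convergence in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:high}]
Take $s=\sqrt N$. By \eqref{eq:b}, $b\to\beta$, so $A=\beta(1-\beta)>0$, $B=0$ and $v=1/\beta$. Then $q$ is the centered normal density with variance
\[
\frac1{\beta(1-\beta)}=\frac1{1-\beta}+v,
\]
and Proposition \ref{prop:main} applies with $\Lambda=\mathfrak N_{0,1/(1-\beta)}$.
\end{proof}

\section{Proof of Theorem \ref{theo:crit}}

\begin{proof}[Proof of Theorem \ref{theo:crit}]
For $\beta=1$, the expansion \eqref{eq:b} shows that $b\to1$ and
\[
\theta_N:=(Np)^2(1-b)=\frac1{12}+\mathcal O\left(\frac1{(Np)^2}+p^2\right).
\]
So $\theta_N$ is always bounded, and $\theta_N\to1/12$ in cases (2) and (3), where $p\to0$. In each case the scale $s$ will satisfy $s^2/N\to\infty$. Hence $v=0$, and Proposition \ref{prop:main} applies with $\Lambda$ the law with density $q$.

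In cases (1) and (2) take $s=N^{3/4}$. Then $B=1$ and
\[
\frac{(1-b)s^2}{N}=\frac{\theta_N}{\sqrt{p^4N^3}} .
\]
This gives $A=0$ in case (1) and $A=c/12$ in case (2). Accordingly, $q(x)$ is proportional to $\eee^{-x^4/12}$ or to $\eee^{-cx^2/24-x^4/12}$.

In case (3) take $s=N^{3/2}p$. Then $s^2/N=(Np)^2$ and $s^4/N^3=p^4N^3$, so $A=\lim\theta_N=1/12$ and $B=0$. Thus $q(x)$ is proportional to $\eee^{-x^2/24}$, that is, $\Lambda=\mathfrak N_{0,12}$.
\end{proof}

\end{document}
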